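\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title[Bounds and growth for frieze patterns]{Bounds and growth for frieze patterns over\\ discrete subsets of the complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz and Holm bounded the quiddity entries of a complex frieze pattern whose entries have absolute value at least $M$. They deduced that a discrete set admits finitely many non-zero frieze patterns of each height $n$. We show that all entries of such a pattern are bounded simultaneously by a weighted geometric mean of finitely many extremal patterns, which for $M=1$ are those of Conway and Coxeter.

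It follows that the number of non-zero frieze patterns grows at most exponentially in $n$ over every set of at most exponential growth. Discreteness alone, on the other hand, gives no bound on this number. Over each of the five Euclidean imaginary quadratic rings, including the Gaussian and the Eisenstein integers, the number is $\mu^n\exp(O(\log^2 n))$ for a constant $\mu>4$.
\end{abstract}

\maketitle

\section{Introduction}

The frieze patterns of Coxeter \cite{Cox71} with positive integral entries were classified by Conway and Coxeter \cite{CC73}. Those of height $n$ correspond to the triangulations of an $(n+3)$-gon, so their number is a Catalan number, of order $4^nn^{-3/2}$. Allowing negative integers at most doubles this number \cite{F14}. For a subset $R\subseteq\CC$ we write $N_R(n)$ for the number of non-zero frieze patterns of height $n$ over $R$.

The basic result on general subsets is due to Cuntz and Holm \cite[Theorem 3.6, Corollary 3.8]{CH}. If all entries of a frieze pattern of height $n$ have absolute value at least $M>0$, then each entry $c_i$ of its quiddity cycle satisfies
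\begin{equation}\label{eq:CH}
|c_i|\le \frac{n-1}{M^2}+\frac{2}{M}.
\end{equation}
Hence $N_R(n)$ is finite when $R$ is discrete, that is, has no accumulation point in $\CC$. Bounds of this kind have since been proved for friezes with coefficients \cite{CHJ20} and over normed division rings \cite{CHJ26}. Cuntz, Holm and Pagano \cite{CHP} showed that the ring of integers of $\QQ(\sqrt d)$, with $d<0$ square-free, admits non-zero frieze patterns other than those over $\ZZ$ precisely when $d\in\{-1,-2,-3,-7,-11\}$. In these five cases the patterns correspond to cycles in a Farey graph, and their enumeration is posed as a problem in \cite{FKST}. The estimate (\ref{eq:CH}) gives only $N_R(n)\le \exp(O(n\log n))$ for these rings, and we know of no exponential upper bound in the literature.

Our first main result, Theorem \ref{thm:dom}, replaces (\ref{eq:CH}) by a simultaneous bound on all entries, valid for every $M$. It implies that any polynomial with non-negative coefficients in the absolute values of the entries takes its maximum on a fixed finite set of positive frieze patterns. For instance, for $n\ge2$ and $M<\frac{1+\sqrt5}{2}$ we obtain in Corollary \ref{cor:sum} the optimal inequality
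\[
\sum_{i=1}^{n+3}|c_i|\le \frac{n-1}{M^2}+\frac4M+2M+2(n-1).
\]
For $M=1$ the entries of the quiddity cycle thus have average absolute value less than $3$, where (\ref{eq:CH}) gives $n+1$.

This makes the finiteness theorem quantitative. By Corollary \ref{cor:exp} we have $N_R(n)\le C^n$ whenever the number of elements of $R$ in a disc about $0$ grows at most exponentially with the radius. Some hypothesis of this kind is needed: Theorem \ref{thm:fast} shows that $N_R(n)$ can be arbitrarily large for infinitely many $n$ when $R$ is merely discrete.

Our second main result, Theorem \ref{thm:growth}, concerns the five rings $\Oc$ above. For each of them there are constants $\mu>4$ and $C$ such that, for all $n\ge 2$,
\[
\mu^n\exp(-C\log^2n)\le N_{\Oc}(n)\qquad\text{and}\qquad
n^{-C}\le\sum_{j=n}^{2n}N_{\Oc}(j)\mu^{-j}\le Cn^{-1/2}.
\]
By analogy with the Catalan numbers one expects $N_{\Oc}(n)$ to be of order $\mu^nn^{-3/2}$. The last inequality is the upper half of this statement, in averaged form. We do not prove the matching lower bound, and we do not determine $\mu$.

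Several ideas come from earlier work. The positive frieze patterns with all entries at least $1$ form the superunitary region of Gunawan and Muller \cite{GM}, who determined its faces. For $M=1$ the induction in Section \ref{sec:bounds} runs through these faces. Lemma \ref{lem:open} is a variant of a lemma of Benjamini and Schramm \cite{BS}, which was applied to hyperbolic graphs by Hutchcroft \cite{Hut}. The use of gluing and differential inequalities follows the theory of lattice trees; see \cite{MW} for hyperbolic lattices.

\section{Frieze patterns and polygons}

All frieze patterns in this paper have non-zero entries. They can therefore be described as labellings of a polygon, see \cite[Section 5]{CH} and \cite{CHJ20}, and we take this as our definition.

\begin{defin}
Let $n\ge1$ and $m=n+3$. A \emph{frieze pattern of height $n$} assigns non-zero complex labels $c_{i,j}=c_{j,i}$ to the edges and diagonals of a convex $m$-gon with vertices $1,\dots,m$ (read modulo $m$). Every edge has label $1$, and the Ptolemy relation
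\[ c_{i,k}c_{j,\ell}=c_{i,j}c_{k,\ell}+c_{i,\ell}c_{j,k} \]
holds for all vertices $i,j,k,\ell$ in cyclic order. The labels of the diagonals are the \emph{entries}. The pattern is \emph{over $R$} if its entries lie in $R$, and \emph{positive} if they are positive reals. Its \emph{quiddity cycle} consists of the numbers $c_i=c_{i-1,i+1}$.
\end{defin}

We use the Laurent phenomenon and positivity for cluster algebras of type $A$ in the following form, see \cite{Sch}.

\begin{propo}\label{prop:laurent}
Let $T$ be a triangulation of the $m$-gon. For each diagonal $f$ there is a non-zero Laurent polynomial with non-negative integer coefficients which expresses $c_f$ in terms of $(c_e)_{e\in T}$ in every frieze pattern. Every choice of positive labels on $T$ extends to a unique positive frieze pattern.
\end{propo}

\begin{remar}\label{rem:basic}
(1) The Ptolemy relation gives $c_jc_{i,j}=c_{i,j-1}+c_{i,j+1}$ for $j\ne i$, where $c_{i,i}=0$. So for $1\le r\le n$ the numbers $c_{i+1},\dots,c_{i+r}$ and the labels of the \emph{fan} $(i,i+2),\dots,(i,i+r+1)$ determine each other. For $r=n$ the fan is a triangulation. Hence $n$ consecutive quiddity entries determine the pattern.

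(2) The vectors $v_i=(c_{i,m},c_{1,i})$ satisfy $v_1=(1,0)$, $v_m=(0,1)$ and $c_{i,j}=\det(v_i,v_j)$ for $1\le i<j\le m$. Conversely, this formula defines a frieze pattern for any pairwise independent $v_1,\dots,v_m\in\CC^2$ with $\det(v_1,v_m)=1$ and $\det(v_i,v_{i+1})=1$ for $i<m$.
\end{remar}

\section{Bounds and extremal frieze patterns}\label{sec:bounds}

For $M>0$ let $\Fc_n(M)$ be the set of frieze patterns of height $n$ whose entries have absolute value at least $M$. This set is empty for $M\ge2$ by \cite[Corollary 3.3]{CH}. We write $\varphi=\frac{1+\sqrt5}{2}$.

\begin{defin}
Let $F\in\Fc_n(M)$ be positive. A diagonal is \emph{tight} if its label is $M$. We call $F$ \emph{extremal} if no other positive frieze pattern of height $n$ has label $M$ on all tight diagonals of $F$.
\end{defin}

An extremal pattern is determined by its set of tight diagonals, so $\Fc_n(M)$ contains only finitely many of them.

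\begin{lemma}\label{lem:cross}
If two tight diagonals cross, then they have the form $(i-1,i+1)$ and $(i,i+2)$. If $n\ge2$ and $M<\varphi$, then no two tight diagonals cross.
\end{lemma}

\begin{proof}
Two crossing tight diagonals give $M^2=aa'+bb'$, where $a,b,a',b'$ label the sides of the quadrangle they span. For $M\le1$ the right hand side would be at least $2M^2$. Thus $1<M<2$. If two of the sides were diagonals, it would be at least $\min(2M,M^2+1)>M^2$. So three of the sides are edges, which is the first claim. For $n\ge2$ the fourth side is a diagonal, whence $M^2\ge M+1$ and $M\ge\varphi$.
\end{proof}

\begin{lemma}\label{lem:deform}
Let $F\in\Fc_n(M)$ be positive and not extremal. Then there are a triangulation $T$ and $e\in T$ such that every positive frieze pattern which agrees with $F$ on $T\setminus\{e\}$ also agrees with $F$ on the tight diagonals of $F$.
\end{lemma}

\begin{proof}
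Consider the maximal runs $c_{i+1}=\dots=c_{i+r}=M$ in the quiddity cycle. They have length $r<n$ by Remark \ref{rem:basic}\,(1). Let $\mathcal D$ consist of the fans belonging to these runs, together with all tight diagonals not of the form $(j-1,j+1)$.

The latter cross no tight diagonal, by Lemma \ref{lem:cross}. A diagonal which crosses the fan of a run has an endpoint $j$ in that run, and so it crosses the tight diagonal $(j-1,j+1)$. The other fans have no such endpoint, since the runs are maximal. Thus no two members of $\mathcal D$ cross.

By Remark \ref{rem:basic}\,(1), a pattern agrees with $F$ on $\mathcal D$ if and only if it does so on the tight diagonals. As $F$ is not extremal, $\mathcal D$ is not a triangulation. Choose a triangulation $T\supset\mathcal D$ and $e\in T\setminus\mathcal D$.
\end{proof}

We can now prove the first main result. The labels of a pattern $E$ are denoted by $c^E_f$.

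\begin{theor}\label{thm:dom}
Let $n\ge1$ and $M>0$.
\begin{enumerate}
\item[(a)] For every $F\in\Fc_n(M)$ there are weights $w_E\ge0$ with sum $1$, indexed by the extremal patterns $E\in\Fc_n(M)$, such that
\[ |c^F_f|\le\prod_E (c^E_f)^{w_E}\qquad\text{for all diagonals } f. \]
In particular, every polynomial with non-negative coefficients in the $|c_f|$ attains its maximum on $\Fc_n(M)$ at an extremal pattern, provided that $\Fc_n(M)\neq\emptyset$.
\item[(b)] If $n\ge2$ and $M<\varphi$, then the extremal patterns are exactly the patterns $F_{T,M}$ with label $M$ on all diagonals of a triangulation $T$. For $M=1$ these are the Conway--Coxeter frieze patterns.
\end{enumerate}
\end{theor}

\begin{proof}
(a) Fix any triangulation and let $F^+$ be the positive pattern with labels $|c^F_e|$ on it. Proposition \ref{prop:laurent} and the triangle inequality give $|c_f^F|\le c_f^{F^+}$ for all $f$. Thus $F^+\in\Fc_n(M)$, and we may assume that $F$ is positive.

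We use induction on the number of diagonals which are not tight. There is nothing to prove if $F$ is extremal. Otherwise take $T$ and $e$ from Lemma \ref{lem:deform}. For real $t$ let $F_t$ be the positive pattern obtained by multiplying $c_e$ by $\exp(t)$ and keeping the other labels on $T$.

The set of $t$ with $F_t\in\Fc_n(M)$ is closed. It contains a neighbourhood of $0$, because the tight labels stay constant. It is bounded, because the label of $e$ tends to $0$ as $t\to-\infty$, and the label of the flip of $e$ tends to $0$ as $t\to\infty$. So its component containing $0$ is an interval $[t_-,t_+]$ with $t_-<0<t_+$. Both $F_{t_-}$ and $F_{t_+}$ have more tight diagonals than $F$.

By Proposition \ref{prop:laurent}, each label of $F_t$ is a positive linear combination of functions $\exp(kt)$, so its logarithm is convex in $t$. Writing $0=wt_-+(1-w)t_+$ with $0<w<1$, we get
\[ c_f^F\le \big(c_f^{F_{t_-}}\big)^{w}\big(c_f^{F_{t_+}}\big)^{1-w}\qquad\text{for all } f, \]
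and the induction hypothesis gives the inequality. The last assertion follows by applying the weighted inequality of arithmetic and geometric means to each monomial.

(b) By Lemma \ref{lem:cross} and Proposition \ref{prop:laurent}, a positive pattern in $\Fc_n(M)$ is extremal if and only if its tight diagonals form a triangulation. It remains to see that $F_{T,M}\in\Fc_n(M)$ for every $T$. The set of $M$ with this property is closed in $(0,\varphi)$. It contains $1$, since $F_{T,1}$ has positive integral entries. It is also open, since for $M$ in this set all diagonals outside $T$ have label greater than $M$ by Lemma \ref{lem:cross}. So it is the whole interval.
\end{proof}

\begin{corol}\label{cor:sum}
Let $n\ge2$ and $0<M<\varphi$. The maximum of $|c_1|+\dots+|c_{n+3}|$ on $\Fc_n(M)$ is
\[ B(n,M)=2\Big(M+\frac2M\Big)+(n-1)\Big(2+\frac1{M^2}\Big). \]
In particular it is $3(n+1)$ for $M=1$.
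\end{corol}

\begin{proof}
By Theorem \ref{thm:dom} it suffices to consider the patterns $F_{T,M}$. The Ptolemy relation can be written as
\[ \frac{c_{j,\ell}}{c_{i,j}c_{i,\ell}}=\frac{c_{j,k}}{c_{i,j}c_{i,k}}+\frac{c_{k,\ell}}{c_{i,k}c_{i,\ell}}. \]
Hence $c_i$ is the sum of $c_{j,k}/(c_{i,j}c_{i,k})$ over the triangles $(i,j,k)$ of $T$ at $i$. A triangle containing no, one or two edges of the polygon therefore contributes $3/M$, $2+M^{-2}$ or $M+2/M$ to $\sum_ic_i$. If there are $t$ triangles of the first kind, then there are $n-1-2t$ of the second and $t+2$ of the third. This gives
\[ \sum_ic_i=B(n,M)-t\,\frac{(M-1)^2(2-M)}{M^2}, \]
and $t=0$ occurs for a fan.
\end{proof}

\begin{corol}\label{cor:exp}
Let $R\subseteq\CC$ satisfy $\#\{x\in R:|x|\le r\}\le \exp(O(r))$ as $r\to\infty$. Then there is a constant $C$ with $N_R(n)\le C^n$ for all $n\ge1$.
\end{corol}

\begin{proof}
Choose $0<M\le1$ with $|x|\ge M$ on $R\setminus\{0\}$, and choose $s>0$ such that $\sigma=\sum_{x\in R\setminus\{0\}}\exp(-s|x|)$ is finite. A frieze pattern is determined by $c_1,\dots,c_n$. So for $n\ge2$ Corollary \ref{cor:sum} gives
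\[ N_R(n)\le\sum_{c_1,\dots,c_n\in R\setminus\{0\}}\exp\Big(sB(n,M)-s\sum_{i=1}^n|c_i|\Big)=\exp(sB(n,M))\,\sigma^n. \]
Here $B(n,M)$ is linear in $n$. Finally, $N_R(1)$ is finite by (\ref{eq:CH}).
\end{proof}

\section{Frieze patterns as paths in Farey graphs}\label{sec:farey}

From now on $\Oc$ is the ring of integers of $K=\QQ(\sqrt d)$ with $d\in\{-1,-2,-3,-7,-11\}$, and $U$ is its finite group of units. The letter $C$ stands for positive constants which depend only on $\Oc$ and may change from line to line.

Two frieze patterns can be glued along an edge \cite{C17}, but over $\Oc$ the result may have zero entries. In this section we single out a class for which this never happens, and we show that it controls the whole count.

\begin{defin}
The \emph{Farey graph} $X$ has vertex set $K\cup\{\infty\}$. For reduced fractions we put $\lambda(p/q,p'/q')=|pq'-p'q|$, where $\infty=1/0$. Two vertices $a,b$ are adjacent if $\lambda(a,b)=1$.
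\end{defin}

With $q(a)=\lambda(a,\infty)$, distinct finite vertices $a,b$ satisfy
\begin{equation}\label{eq:dist}
|a-b|=\frac{\lambda(a,b)}{q(a)q(b)}\ge\frac1{q(a)q(b)}.
\end{equation}
The group $G=\PGL_2(\Oc)$ acts on $X$ by M\"obius transformations and preserves $\lambda$. It is transitive on directed edges, with stabilizers of order $|U|$.

Paths and cycles have no repeated vertices, and the length $|\gamma|$ is the number of edges. Let $p_\ell$ be the number of paths of length $\ell$ from $\infty$ to $0$. For $\ell\ge2$ this is also the number of cycles of length $\ell+1$ through a given edge. It is finite. Indeed, on such a cycle through $\infty$ the two neighbours of $\infty$ are elements of $\Oc$ at distance less than $\ell$, by (\ref{eq:dist}). So, by transitivity, two consecutive vertices of a cycle of given length leave finitely many choices for the next one.

A path $\gamma$ of length $\ell$ from $\infty$ to $0$ lifts uniquely to vectors $v_0,\dots,v_\ell\in\Oc^2$ with $v_0=(1,0)$ and $\det(v_i,v_{i+1})=1$. Then $v_\ell=(0,\theta(\gamma))$ for a unit $\theta(\gamma)$. Remark \ref{rem:basic}\,(2) gives the following description, which goes back to \cite{FKST}:
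\begin{equation}\label{eq:paths}
N_\Oc(n)=\#\{\gamma:\ |\gamma|=n+2,\ \theta(\gamma)=1\}\le p_{n+2}.
\end{equation}

\begin{defin}
Let $\Sc$ be the set of paths from $\infty$ to $0$ whose inner vertices have positive real part, and let $s_\ell$ count those of length $\ell$. For $\gamma,\gamma'\in\Sc$ let $\gamma*\gamma'$ be the image of $\gamma$ under $z\mapsto z+1$, followed by the image of $\gamma'$ under $z\mapsto z/(z+1)$.
\end{defin}

The first part of $\gamma*\gamma'$ runs from $\infty$ to $1$ through the half-plane $\operatorname{Re}z>1$. The second runs from $1$ to $0$ through the open disc with diameter $[0,1]$. So $*$ is an injective map $\Sc\times\Sc\to\Sc$ which adds lengths.

We put $P(x)=\sum p_\ell x^\ell$ and $S(x)=\sum s_\ell x^\ell$, and we denote by $\xi$ the radius of convergence of $S$. The symbol $\preceq$ compares series coefficientwise, and a subscript $\le L$ denotes truncation in degree $L$. Note that $s_1=1$ and $S^2\preceq S$.

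\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(a)] There is $\ell_0\ge0$ such that $s_\ell\le 2|U|\,N_\Oc(\ell+\ell_0)$ for all $\ell\ge1$.
\item[(b)] We have $0<\xi<\frac14$ and $S(\xi)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the lift of $\gamma$ starts at $(u,0)$ with $u\in U$, then it ends at $(0,\chi_\gamma(u))$, where $\chi_\gamma(u)=\theta(\gamma)u^{(-1)^{|\gamma|}}$. The two maps defining $*$ come from $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, so $\chi_{\gamma*\gamma'}=\chi_{\gamma'}\circ\chi_\gamma$. Thus the permutations $\chi_\gamma$ of $U$, for $\gamma\in\Sc$, form a group of order at most $2|U|$. Fix one path for each element of this group.

Given $\gamma$, let $\gamma'$ be the fixed path with $\chi_{\gamma'}=\chi_\gamma^{-1}$. Then $\theta(\gamma*\gamma')=1$. This property persists when we multiply on the right by the path of length $1$. For a suitable constant $\ell_0$ we can therefore reach the length $|\gamma|+\ell_0+2$. The construction is injective for each value of $\chi_\gamma$, and (\ref{eq:paths}) gives the claim.

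(b) Part (a) and Corollary \ref{cor:exp} show that $\xi>0$. For $\alpha=1+\ii$ or $\frac{1+\sqrt{-7}}2$ the sequence $\infty,\alpha,1/\bar\alpha,0$ is a path. For $\alpha=1+\sqrt{-2}$, $\frac{3+\sqrt{-3}}2$ or $\frac{1+\sqrt{-11}}2$ the sequence $\infty,\alpha,2/\bar\alpha,\alpha/2,1/\bar\alpha,0$ is a path. So $\Sc$ contains a path of length $k\in\{3,5\}$ which avoids $1$, and hence $x+x^k+S^2\preceq S$. For $0<x<\xi$ this yields $S(x)<1$ and $x+x^k\le S(x)-S(x)^2\le\frac14$. Now let $x\to\xi$.
\end{proof}

To compare $P$ with $S$ we show that there is empty space close to many edges of any cycle. For $t\ge1$ let $\Delta_t$ be the closed disc with diameter $[2t,2t+1]$. An edge of a cycle $Z$ is called \emph{$J$-open} if some $g\in G$ maps it to $\{\infty,0\}$ in such a way that one of $\Delta_1,\dots,\Delta_J$ contains no vertex of $gZ$.

\begin{lemma}\label{lem:open}
There is an integer $J$ such that at least half of the edges of every cycle in $X$ are $J$-open.
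\end{lemma}

\begin{proof}
Let $J>9$ and let $Z$ be a cycle of length $m$. After applying an element of $G$ we may assume that $\infty\notin Z$. Consider an edge $\{a,b\}$ of $Z$ which is not $J$-open, say $a=p/q$ and $b=p'/q'$ with $|q|\ge|q'|$. The map $h(z)=(pz+p')/(qz+q')$ lies in $G$. So there are $\zeta_t\in\Delta_t$ with $h(\zeta_t)\in Z$, for $t=1,\dots,J$. Since $|q|\le|q\zeta_t+q'|\le(2J+2)|q|$, we have
\[ |h(\zeta_t)-a|\le|q|^{-2},\qquad |h(\zeta_t)-h(\zeta_{t'})|\ge(2J+2)^{-2}|q|^{-2}\quad(t\ne t'). \]

Define the \emph{level} $j\ge0$ of $a$, and of the edge, by $2^{-j-1}<|q|^{-2}\le2^{-j}$. A \emph{$j$-square} is a half-open dyadic square of side $2^{-j}$. It is \emph{occupied} if it contains a vertex of $Z$. Put $k=\lceil2\log_2(2J+2)\rceil+2$. The points $h(\zeta_t)$ lie in the nine $j$-squares around $a$, and they lie in distinct $(j+k)$-squares. Hence one of these nine squares contains at least $J/9$ occupied $(j+k)$-squares. We assign it to the edge.

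By (\ref{eq:dist}), distinct vertices of level $j$ have distance greater than $2^{-j-1}$. So a $3\times3$ block of $j$-squares contains at most $81$ of them, and each $j$-square is assigned to at most $162$ edges. Let $n_j$ be the number of occupied $j$-squares. The number of edges of level $j$ which are not $J$-open is then at most
\[ \frac{162\,(n_{j+k}-n_j)}{J/9-1}. \]
The sequence $(n_j)$ is non-decreasing and bounded by $m$, so $\sum_j(n_{j+k}-n_j)\le km$. As $k=O(\log J)$, the total is at most $m/2$ for large $J$.
\end{proof}

\begin{propo}\label{prop:compare}
There are an integer $D\ge0$ and a polynomial $\Psi$ in two variables with non-negative coefficients such that
\[ x^DP(x)\preceq\Psi(x,S(x)). \]
In particular, $P$ has radius of convergence $\xi$ and $P(\xi)<\infty$.
\end{propo}

\begin{proof}
Fix $J$ as in Lemma \ref{lem:open}. Let $p^\circ_\ell$ count the paths of length $\ell$ from $\infty$ to $0$ which avoid one of $\Delta_1,\dots,\Delta_J$. We claim that $p_\ell\le4|U|p_\ell^\circ$. This is clear for $\ell=1$, so let $\ell\ge2$.

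A M\"obius transformation with three fixed points is trivial. So $G$ acts freely on the pairs consisting of a cycle of length $\ell+1$ and a directed edge on it. Each orbit contains exactly $|U|$ pairs with directed edge $(\infty,0)$. Applying Lemma \ref{lem:open} to each $G$-orbit of cycles, we see that the edge is $J$-open in at least half of the orbits of pairs. Thus $\{\infty,0\}$ is $J$-open in at least $p_\ell/2$ cycles. The stabilizer of this undirected edge has order $2|U|$, and the claim follows.

Now let $\gamma$ be a path from $\infty$ to $0$ which avoids $\Delta_t$, where $t\le J$. Cut it into arcs at its visits to $V=\{\infty,0,1,\dots,2t-1\}$. For each arc $\alpha$, take the path
\[ 2t+1,\ \infty,\ 0,\ 1,\ \dots,\ 2t \]
and replace its segment between the two ends of $\alpha$ by $\alpha$. The result is a path from $2t+1$ to $2t$ whose inner vertices lie outside $\Delta_t$. The element $z\mapsto(z-2t)/(z-2t-1)$ of $G$ maps it to a member of $\Sc$. The length of this member exceeds $|\alpha|$ by an amount which depends only on $t$ and the ends of $\alpha$.

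The path $\gamma$ can be recovered from these members of $\Sc$, the number $t$ and the sequence of visits to $V$. There are finitely many possibilities for $t$ and this sequence. So $\sum p^\circ_\ell x^\ell$ is bounded coefficientwise by a finite sum of terms $x^{-\delta}S(x)^r$ with $\delta\ge0$, which gives $D$ and $\Psi$. The last assertion follows from $S\preceq P$ and $S(\xi)\le1$.
\end{proof}

\section{Growth over imaginary quadratic integers}

We first obtain an upper bound by gluing three paths together. The lower bounds then come from cutting cycles apart.

\begin{propo}\label{prop:upper}
For all $L\ge2$ we have $\sum_{\ell\le L}\ell\,p_\ell\,\xi^\ell\le C\sqrt L$.
\end{propo}

\begin{proof}
Take $\gamma_1,\gamma_2,\gamma_3\in\Sc$, each with a marked vertex other than $0$. In the path $\infty,7,6,\dots,0$ replace the edge from $2t+1$ to $2t$ by the image of $\gamma_t$ under $z\mapsto2t+z/(z+1)$, for $t=1,2,3$. Adding the edge $\{0,\infty\}$ gives a cycle of length $|\gamma_1|+|\gamma_2|+|\gamma_3|+6$ with a marked triple of vertices in $\Delta=\Delta_1\times\Delta_2\times\Delta_3$. This marked cycle determines the three marked paths.

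The three discs are compact and disjoint, so the elements $g\in\PGL_2(\CC)$ with $g\Delta\cap\Delta\neq\emptyset$ form a compact set. Only finitely many of them lie in the discrete group $G$. Hence each $G$-orbit of cycles with three marked vertices arises at most $C$ times. For length $\ell+1$ there are at most $(\ell+1)^2p_\ell$ such orbits, since we may move the first mark to $\infty$ and one of its neighbours to $0$. Thus
\[ x^5\,(xS'(x))^3\preceq C\sum_{\ell\ge2}(\ell+1)^2p_\ell x^\ell\preceq Cx^2P''(x). \]

Let $\xi/2\le x<\xi$. Differentiating the inequality of Proposition \ref{prop:compare} and using $S(x)\le1\le S'(x)$, we get $P'(x)\le CS'(x)$. Therefore $P'(x)^3\le CP''(x)$, so the derivative of $P'(x)^{-2}$ is at most $-1/C$. Integration from $x$ towards $\xi$ gives $P'(x)\le C(\xi-x)^{-1/2}$. Now take $x=\xi(1-1/L)$ and use $(1-1/L)^L\ge\frac14$.
\end{proof}

The next lemma is closely related to an observation of Fontaine \cite[Section 6]{F14} on triangulations with small labels.

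\begin{lemma}\label{lem:chord}
Every cycle of length $m\ge7$ in $X$ has two vertices $a,b$ with $\lambda(a,b)\le m$ which divide it into two paths with lengths between $m/3$ and $2m/3$.
\end{lemma}

\begin{proof}
We may assume that the cycle is $\infty,z_1,\dots,z_{m-1}$. Put $q_k=q(z_k)$. Call an interval $[i,j]$ \emph{good} if $q_k\ge\max(q_i,q_j)$ for $i<k<j$. For a good interval, (\ref{eq:dist}) gives
\[ \lambda(z_i,z_j)=q_iq_j|z_i-z_j|\le\sum_{k=i}^{j-1}\frac{q_iq_j}{q_kq_{k+1}}\le j-i. \]
The interval $[1,m-1]$ is good, since $q_1=q_{m-1}=1$, and its length exceeds $2m/3$. Splitting a good interval at an inner index with minimal $q_k$ produces two good intervals. Pass to the longer one until the length is at most $2m/3$. It is then at least $m/3$.
\end{proof}

A short path from $a$ to $b$ may meet the cycle many times. The following lemma allows us to cut along it nevertheless, at the cost of a bounded factor for each of its edges.

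\begin{lemma}\label{lem:cut}
Let $\gamma$ and $\pi$ be paths with the same ends, and let $e_1,\dots,e_k$ be the edges of $\pi$. Then there are paths $\gamma_i$ joining the ends of $e_i$ such that the edge set of $\gamma$ is the sum modulo $2$ of the edge sets of $\gamma_1,\dots,\gamma_k$, and
\[ |\gamma|\le|\gamma_1|+\dots+|\gamma_k|\le|\gamma|+2k. \]
\end{lemma}

\begin{proof}
All degrees in the symmetric difference of $\gamma$ and $\pi$ are even, so it is an edge-disjoint union of cycles, of total length at most $|\gamma|+k$. Each of these cycles contains an edge of $\pi$, because $\gamma$ contains no cycle. Select one such edge $e_i$ from each cycle and let $\gamma_i$ be the rest of that cycle. For the edges not selected put $\gamma_i=e_i$. These paths have the required properties.
\end{proof}

We deduce that $\xi$ can be estimated from short paths alone.

\begin{propo}\label{prop:finite}
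There is a constant $\beta\ge2$ such that the following holds for all sufficiently large $L$. If $\xi\le y\le1$ and $S_{\le L+D}(y)\le1$, then $\xi\ge yL^{-3\beta/L}$.
\end{propo}

\begin{proof}
By Proposition \ref{prop:compare} we have $P_{\le L}(y)\le\Lambda$, where $\Lambda=\xi^{-D}\Psi(1,1)$. Put $z=yL^{-3\beta/L}$. We fix $\beta\ge2$ at the end; the other constants do not depend on it. We take $L$ large in terms of $\beta$, and in particular $z\ge\xi/2$. It suffices to prove
\begin{equation}\label{eq:ind}
p_\ell z^\ell\le\ell^{-\beta}\qquad\text{for all }\ell>L,
\end{equation}
because then $P(z)<\infty$ and so $z\le\xi$. We use induction on $\ell$ and write $m=\ell+1$. The induction hypothesis gives $P_{\le\ell-1}(z)\le\Lambda+1$.

Divide a cycle of length $m$ as in Lemma \ref{lem:chord}. Using $G$ we can arrange that $a=\infty$, $|b|\le1$ and $q(b)\le m$. There are at most $Cm^4$ such vertices $b$. Each $G$-orbit of cycles of length $m$ has at most $2m|U|$ members through $\{\infty,0\}$. Hence
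\begin{equation}\label{eq:two}
p_\ell z^{m}\le Cm^5\max_bW_b^2,
\end{equation}
where $W_b$ is the sum of $z^{|\gamma|}$ over the paths $\gamma$ from $\infty$ to $b$ with $m/3\le|\gamma|\le2m/3$.

For each of our five rings there is $\rho<1$ such that every complex number lies within distance $\rho$ of $\Oc$. It follows that every vertex $u\ne b$ has a neighbour $u'$ with $\lambda(u',b)\le\rho\lambda(u,b)$, as one sees by moving $u$ to $\infty$. So we can fix a path $\pi$ from $\infty$ to $b$ of length $k\le C\log\ell$. Since $L$ is large, we have $2m/3+2k<\ell$ and $\ell/(3k)\ge\ell^{3/4}$. In Lemma \ref{lem:cut} the paths $\gamma_i$ determine $\gamma$, so
\[ W_b\le z^{-2k}\sum_{\substack{\ell_1,\dots,\ell_k<\ell\\ \ell_1+\dots+\ell_k\ge\ell/3}}\ \prod_{i=1}^kp_{\ell_i}z^{\ell_i}. \]
The terms of the sum in which all $\ell_i\le L$ contribute at most
\[ (z/y)^{\ell/3}\Lambda^k=L^{-\beta\ell/L}\Lambda^k\le\ell^{-\beta}\Lambda^k, \]
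since $(\log t)/t$ decreases for $t\ge3$. In every other term the largest $\ell_i$ exceeds $L$ and is at least $\ell^{3/4}$. By the induction hypothesis these terms contribute at most
\[ k(\Lambda+1)^{k}\sum_{j\ge\ell^{3/4}}j^{-\beta}\le2k(\Lambda+1)^k\,\ell^{-3(\beta-2)/4}. \]
As $k\le C\log\ell$ and $z\ge\xi/2$, we conclude that $W_b\le\ell^{C-3\beta/4}$. Now (\ref{eq:two}) gives $p_\ell z^\ell\le\ell^{A-3\beta/2}$ with a constant $A\ge1$ which depends only on $\Oc$. The choice $\beta=2A$ yields (\ref{eq:ind}).
\end{proof}

We are ready for the second main result.

\begin{theor}\label{thm:growth}
Let $\Oc$ be the ring of integers of $\QQ(\sqrt d)$, where $d\in\{-1,-2,-3,-7,-11\}$. Then the limit $\mu=\lim_{n\to\infty}N_\Oc(n)^{1/n}$ exists, and $4<\mu<\infty$. Moreover, there is a constant $C$ such that for all $n\ge2$:
\begin{enumerate}
\item[(a)] $\mu^n\exp(-C\log^2n)\le N_\Oc(n)\le C\mu^nn^{-1/2}$,
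\item[(b)] $n^{-C}\le\sum_{j=n}^{2n}N_\Oc(j)\mu^{-j}\le Cn^{-1/2}$.
\end{enumerate}
\end{theor}

\begin{proof}
Put $\mu=1/\xi$, so that $4<\mu<\infty$ by Lemma \ref{lem:S}\,(b). The upper bound in (b), and with it the one in (a), follows from (\ref{eq:paths}) and Proposition \ref{prop:upper}.

Write $w_\ell=s_\ell\xi^\ell$ and $w_0=1$. Then $w_\ell>0$ and $w_{\ell+\ell'}\ge w_\ell w_{\ell'}$. Let $L$ be large and define $y>0$ by $S_{\le L}(y)=1$. Since $S(\xi)\le1$ and $s_1=1$, we have $\xi\le y\le1$. Proposition \ref{prop:finite}, applied to $L-D$, gives $(\xi/y)^{2L}\ge L^{-C}$.

Consider independent random variables which take the value $\ell\in\{1,\dots,L\}$ with probability $s_\ell y^\ell$. One of their first $L+1$ partial sums always lies in $(L,2L]$. Since $S^t\preceq S$ for all $t\ge1$, a given partial sum equals $\ell$ with probability at most $s_\ell y^\ell$. So $s_\ell y^\ell\ge1/(L(L+1))$ for some $\ell\in(L,2L]$. We have shown that, for all large $L$,
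\begin{equation}\label{eq:good}
w_\ell\ge L^{-C}\qquad\text{for some }\ell\in(L,2L].
\end{equation}
Taking $L=n-\ell_0$ and using Lemma \ref{lem:S}\,(a), we obtain the lower bound in (b) for large $n$.

Taking $L=\lfloor n/2\rfloor$ in (\ref{eq:good}), we find for every large $n$ an integer $0\le n'\le n/2$ with $w_n\ge n^{-C}w_{n'}$. After $O(\log n)$ such steps the index is bounded. Hence $w_n\ge\exp(-C\log^2n)$, and Lemma \ref{lem:S}\,(a) gives the lower bound in (a) for large $n$.

As $N_\Oc(n)\ge1$, the remaining $n\ge2$ are covered by enlarging $C$. Finally, (a) shows that $\mu$ is the stated limit.
\end{proof}

\begin{remar}
For the other imaginary quadratic fields, the number of frieze patterns over the ring of integers is a Catalan number or twice a Catalan number \cite{CHP,F14}. So (a) and (b) hold for them with $\mu=4$, and there the upper bound in (b) has the correct order. In the five cases of the theorem, the frieze patterns over $\ZZ$ form an exponentially small proportion of all frieze patterns.
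\end{remar}

\section{Discrete subsets with many frieze patterns}

We finally show that the growth condition in Corollary \ref{cor:exp} cannot be replaced by discreteness. In this section $\Oc=\ZZ[\ii]$. Then $X$ is the graph of vertices and edges of the tessellation of hyperbolic $3$-space by regular ideal octahedra, see \cite{Hat}.

\begin{lemma}\label{lem:conn}
If $\Omega\subseteq\CC$ is open and connected, then any two vertices $u,u'\in\Omega$ are joined by a path in $X$ with all vertices in $\Omega$.
\end{lemma}

\begin{proof}
We work in the ball model with its Euclidean metric. Choose a connected open set $\Omega'\subseteq\Omega$ containing $u,u'$, and $\varepsilon>0$, such that $\Omega'$ has distance greater than $2\varepsilon$ from the complement of $\Omega$ in the sphere. The octahedra of diameter greater than $\varepsilon$ all meet a fixed compact subset of the open ball, so there are finitely many of them. Their closures meet the sphere in a finite set $V$.

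The neighbours of a vertex accumulate at that vertex. Replacing $u$ and $u'$ by neighbours, we may therefore assume that $u,u'\in\Omega'\setminus V$. Join them by a curve in $\Omega'\setminus V$. Push the inner part of this curve into the open ball by less than $\varepsilon$, so that it is radial near its ends and still avoids the large octahedra. Every octahedron which it meets has all its vertices in $\Omega$. Near the ends, these octahedra have $u$ or $u'$ as a vertex. Since intersecting octahedra share a vertex, their edges contain the desired path.
\end{proof}

\begin{theor}\label{thm:fast}
For every function $f:\NN\to\NN$ there is a discrete set $R\subseteq\CC$ such that $N_R(n)\ge f(n)$ for infinitely many $n$.
\end{theor}

\begin{proof}
Let $r\ge1$ be an integer and consider the square with corners $0$, $2r$, $2r+2r\ii$, $2r\ii$. For each side, take the open rhombus which has this side as a diagonal and angle $\pi/6$ at its two ends. Remove from it the finitely many vertices $z$ with $q(z)<2r$. Each corner $a$ has neighbours $a+1/g$, with $g\in\ZZ[\ii]$, in both adjacent regions. By Lemma \ref{lem:conn}, consecutive corners are joined by a path with inner vertices in the corresponding region. We choose shortest such paths and obtain a cycle consisting of four arcs.

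The first arc begins with $0,1/g$, where $|\arg g|<\pi/12$. The vertex $1/(g+1)$ is adjacent to both of these and lies in the same region. By minimality it is not on the arc. Inserting it if necessary, we may assume that the length $m$ of the cycle is odd.

We claim that $\lambda(z,z')>r$ whenever no arc contains both of the vertices $z,z'$ of the cycle. If they lie on opposite arcs, then already $|z-z'|>r$. Otherwise they lie on arcs with a common corner $a\ne z,z'$, and at least one of them is not a corner. The angle at $a$ between them is at least $\pi/3$, so (\ref{eq:dist}) gives
\[ \lambda(z,z')\ge\tfrac12q(z)q(z')\big(|z-a|+|z'-a|\big)\ge\tfrac12\big(q(z')+q(z)\big)>r. \]

Lift the cycle, starting at a corner, to $v_1,\dots,v_m\in\ZZ[\ii]^2$ with $\det(v_i,v_{i+1})=1$. Then $\theta=\det(v_1,v_m)$ is a unit. Choose $\tau\in\CC$ with $\tau^2\theta=1$, and multiply $v_i$ by $\tau$ for odd $i$ and by $\tau^{-1}$ for even $i$. This multiplies each determinant by $1$ or $\theta^{\pm1}$. As $m$ is odd, Remark \ref{rem:basic}\,(2) now gives a frieze pattern over $\ZZ[\ii]$. Its height $n_r$ satisfies $n_r+1>r$, by (\ref{eq:CH}) applied at a corner.

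Let $1=h_1<h_2<h_3<h_4$ be the indices of the corners, and put $h_5=m+1$ and $v_{m+1}=-v_1$. For small $t\in\CC$ replace $v_{h_3}$ by $v_{h_3}+tv_{h_2}$. Adjust $v_{h_4}$ so that $\det(v_{h_3},v_{h_4})$ and $\det(v_{h_4},v_{h_5})$ keep their values. This can be done uniquely, and continuously in $t$, because $v_{h_3}$ and $v_{h_5}$ are independent. Then move each arc by the element of $\SL_2(\CC)$ which takes its two old end vectors to the new ones.

For small $t$ we obtain frieze patterns of height $n_r$. They are distinct, because $c_{h_1,h_3}$ changes by $tc_{h_1,h_2}$. The entries belonging to two vertices of one arc are unchanged, so they lie in $\ZZ[\ii]$. All other entries still have absolute value greater than $r$.

For each $r$ select $f(n_r)$ of these patterns, and let $R$ consist of $\ZZ[\ii]$ and all their entries. Every bounded set contains only finitely many elements of $R$. Moreover $N_R(n_r)\ge f(n_r)$ for all $r$, and $n_r\to\infty$.
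\end{proof}

\end{document}
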